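\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dt}{\partial_t}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
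\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }

\begin{document}

\title{\Large\textsc{Optimal decay rate of large weak solutions to the
compressible Navier--Stokes--Poisson system in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the compressible Navier--Stokes--Poisson (NSP) system in $\R^3$ with a
constant positive background and adiabatic exponent $\gamma>3/2$. For data small
in $H^4\cap L^1$, Li, Matsumura and Zhang found the $L^2$-rate $(1+t)^{-3/4}$ for
the density and $(1+t)^{-1/4}$ for the momentum and the electric field. We prove
these rates, in the energy norms, for weak solutions with arbitrarily large
finite-energy data in $L^1$, under a mild form of the strong energy inequality.
Vacuum is allowed, and the density need not be bounded. The leading term is an
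explicit oscillating profile determined by the total charge, and the rates are
attained exactly when this charge is nonzero. For all finite-energy data, the
energy tends to zero, and the energy of the solution relative to its own
low-frequency part decays faster than every power of $t$. The sharp $L^q$-rates,
$2\le q\le\infty$, follow for every such solution with $L^1$ data whose H\"older
norm grows at most polynomially.
\end{abstract}

\section{Introduction and main results}

A viscous gas of charged particles, moving against a fixed background of
opposite charge, is described by the compressible Navier--Stokes--Poisson (NSP)
system. We consider its initial value problem in $\R^3$:
\begin{gather}
\dt\rho+\dv m=0,\qquad m=\rho u,\label{mass}\\
\dt m+\dv(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla\Phi
 =\cA u:=\mu\Delta u+(\mu+\nu)\nabla\dv u,\label{mom}\\
-\lambda^2\Delta\Phi=\rho-\bar\rho,\qquad \nabla\Phi\in L^2(\R^3),\label{poisson}\\
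(\rho,m)|_{t=0}=(\rho_0,m_0).\label{data}
\end{gather}
Here $\rho\ge0$, $u$, $m$ and $\Phi$ stand for density, velocity, momentum and
potential, and $\mu>0$, $\frac23\mu+\nu\ge0$. After a change of the units of
density, length and time we may assume $\bar\rho=\lambda=p'(\bar\rho)=1$. We
write $n=\rho-1$ and $E=\nabla\Phi$. Throughout, the pressure satisfies
\begin{equation}\label{pressure}
p\in C[0,\infty)\cap C^\infty(0,\infty),\quad p'>0,\quad
\lim_{\rho\to\infty}\rho^{1-\gamma}p'(\rho)\in(0,\infty),\quad \gamma>\tfrac32 .
\end{equation}

Without the electric field, small smooth solutions with integrable data decay
in $L^2$ like $(1+t)^{-3/4}$, as shown by Matsumura--Nishida \cite{MN}.
Li--Matsumura--Zhang \cite{LMZ} discovered that the field slows down the
momentum. For $(n_0,m_0)$ small in $H^l\cap L^1$, $l\ge4$, they constructed a
global classical solution with
\begin{equation}\label{LMZrates}
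\|n(t)\|_{L^2}\le C(1+t)^{-\frac34},\qquad
\|(m,E)(t)\|_{L^2}\le C(1+t)^{-\frac14}.
\end{equation}
They proved matching lower bounds when $\widehat n_0(0)\neq0$, and upper bounds
in $L^q$, $2\le q\le\infty$, when $l\ge5$.

This result has been refined in several directions. Wang--Wu \cite{WW} obtained
pointwise estimates. Y.~Wang \cite{Wang} required smallness only in $H^3$ and
measured the low frequencies in negative Sobolev spaces. Xu--Zhang \cite{XZ}
recently extended this to fractional models and proved optimality in that
class. Small solutions in Besov spaces were constructed by Hao--Li \cite{HL},
and decay in critical spaces was established by Chikami--Danchin \cite{CD},
Bie--Wang--Yao \cite{BWY} and Shi--Xu \cite{SX}. All these works assume
smallness in a norm that controls $\|n\|_{L^\infty}$. For the Navier--Stokes
equations without the field, optimal rates are also known for small
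discontinuous data (Hu--Wu \cite{HW}), for data that are large in $L^2$ but
small in homogeneous norms (Ni--Wang--Zhang \cite{NWZ}), and for large smooth
solutions whose density is assumed bounded in a H\"older space uniformly in time
(He--Huang--Wang \cite{HHW}).

For general large data one has only weak solutions in the sense of Lions
\cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. In bounded
domains, and without the Poisson coupling, they converge exponentially. This was
proved by Fang--Zi--Zhang \cite{FZZ} for bounded densities and in \cite{PS}
without that assumption; see \cite{KPX,SoX} for potential forces. Those proofs
use the Poincar\'e inequality. In $\R^3$, the decay of large weak solutions of
the \emph{incompressible} equations is the classical theorem of Schonbek
\cite{Sch} and Wiegner \cite{Wie}. To our knowledge, no decay rate has been
proved for large weak solutions of \eqref{mass}--\eqref{data}.

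The purpose of this paper is to remove both the smallness and the regularity
assumptions from \eqref{LMZrates} and from the lower bounds. Put
\begin{gather*}
H(\rho)=\rho\int_1^\rho\frac{p(s)-p(1)}{s^2}\,ds,\qquad
\cE(t)=\int_{\R^3}\Big(\frac{|m|^2}{2\rho}+H(\rho)+\frac12|E|^2\Big)dx,\\
D(u,v)=\int_{\R^3}\big(\mu\nabla u:\nabla v+(\mu+\nu)\dv u\,\dv v\big)dx,
\qquad D(u)=D(u,u).
\end{gather*}
Thus $H(1)=H'(1)=0$ and $H''=p'/\rho$. Where $\rho=0$, the quotient $|m|^2/\rho$
is $0$ if $m=0$ and $+\infty$ otherwise. The data have \emph{finite energy} if
$\rho_0\ge0$ and $\cE_0:=\cE(0)<\infty$. A \emph{weak solution} is a triple
$(\rho,u,\Phi)$ with the following properties.
\begin{itemize}
\item[(W1)] $0\le\rho\in C([0,\infty);L^1_{loc})$,
$u\in L^2_{loc}([0,\infty);H^1)$, $m\in C([0,\infty);\mathcal D')$, and
\eqref{mass}--\eqref{data} hold in the sense of distributions.
\item[(W2)] $\dt b(\rho)+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0$ in
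distributions for all $b\in C^1[0,\infty)$ that are constant near infinity.
\item[(W3)] $\cE(t)+\int_0^tD(u)\,ds\le\cE_0$ for a.e.\ $t>0$.
\end{itemize}
By convexity $\cE$ is lower semicontinuous in $t$, so (W3) holds for every $t$.
At every time we read $\sqrt\rho\,u$ as $m/\sqrt\rho$. A weak solution is called
\emph{admissible} if there is a measurable function $\delta$ such that
\begin{equation}\label{adm}
0\le\delta(t)\le e^{-t},\qquad
\frac{d}{dt}(\cE+\delta)+D(u)\le0\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
The case $\delta=0$ is the usual differential energy inequality. It includes the
classical solutions of \cite{LMZ}. Allowing the defect $\delta$ lets us construct
admissible solutions for all finite-energy data. The low frequencies of the data
are measured by
\[
\omega(\ell)=\int_{|\xi|\le\ell}\big(|\widehat E_0|^2+|\widehat m_0|^2\big)d\xi,
\qquad 0<\ell\le1 .
\]
This quantity is finite, because finite energy implies $m_0\in L^1+L^2$.

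Our first theorem concerns existence and upper bounds.

\begin{theorem}\label{thm:decay}
Let $(\rho_0,m_0)$ have finite energy, of any size.

{\rm(i)} Every admissible solution satisfies $\cE(t)\to0$ and
$t\int H(\rho(t))\,dx\to0$ as $t\to\infty$.

{\rm(ii)} If $\omega(\ell)\le A_0\ell^{4\alpha}$ on $(0,1]$ for some
$0<\alpha\le\frac54$, then every admissible solution satisfies, for all $t\ge0$,
\begin{gather}
\|\sqrt\rho\,u(t)\|_{L^2}+\|\nabla\Phi(t)\|_{L^2}\le C(1+t)^{-\alpha},\label{up1}\\
\|\sqrt{\rho(t)}-1\|_{L^2}+\Big(\int H(\rho(t))\,dx\Big)^{1/2}
\le C(1+t)^{-\alpha-\frac12}.\label{up2}
\end{gather}
The constant depends only on $\cE_0,A_0,\alpha,\mu,\nu,p$. If $(n_0,m_0)\in L^1$,
one can take $\alpha=\frac14$, which gives the rates \eqref{LMZrates}.

{\rm(iii)} If $p(\rho)=\rho^\gamma/\gamma$, a global admissible solution exists.
\end{theorem}

The density estimate comes from a stronger fact: the rough part of a weak
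solution is negligible to all orders. Fix a radial $\chi\in C_c^\infty(\R^3)$
with $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$, and
let $K$ be the Fourier multiplier with symbol $\chi$. For a function $F$ of the
density write $F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r)$.

\begin{theorem}\label{thm:rough}
Consider an admissible solution with finite-energy data, and put $r=1+Kn$,
$v=Km/r$. There is a time $\tau\ge1$ such that, for all $t\ge\tau$ and all $N$, we
have $|r-1|\le\frac14$ and
\begin{equation}\label{rough}
\int\Big(\frac12\rho|u-v|^2+H(\rho|r)+\frac12|E-KE|^2\Big)(t)\,dx
+\int_t^\infty\|\nabla(u-v)\|_{L^2}^2\,ds\le C_Nt^{-N}.
\end{equation}
In particular, $\int_{\{|\rho-1|\ge1/2\}}(1+\rho^\gamma)\,dx\le C_Nt^{-N}$. The
numbers $\tau$ and $C_N$ are the same for all admissible solutions with the given
data.
\end{theorem}

The rates of Theorem~\ref{thm:decay} are optimal, and for integrable data the
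leading term can be computed. Let $Q=\int n_0\,dx$ be the total charge, and define
\begin{equation}\label{profile}
\begin{gathered}
\cG(x,t)=e^{it}(4\pi zt)^{-3/2}e^{-|x|^2/(4zt)},\qquad z=\mu+\tfrac\nu2-\tfrac i2,\\
n_*=Q\re\cG,\qquad E_*=Q\nabla(-\Delta)^{-1}\re\cG,\qquad
m_*=-Q\nabla(-\Delta)^{-1}\im\cG .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:lower}
Consider an admissible solution with finite-energy data.

{\rm(i)} If $(n_0,m_0)\in L^1$, then as $t\to\infty$
\begin{gather}
t^{\frac34}\|2(\sqrt\rho-1)-n_*\|_{L^2}+t^{\frac14}\|\sqrt\rho\,u-m_*\|_{L^2}
+t^{\frac14}\|\nabla\Phi-E_*\|_{L^2}\to0,\label{asym}\\
\sqrt t\,\cE(t)\to\frac{Q^2}{8\pi^{3/2}\sqrt{2\mu+\nu}} .\label{law}
\end{gather}
If $Q\ne0$, then for large $t$
\[
\|\sqrt\rho-1\|_{L^2}\asymp t^{-\frac34},\qquad
\|\sqrt\rho\,u\|_{L^2}\asymp t^{-\frac14},\qquad
\|\nabla\Phi\|_{L^2}\asymp t^{-\frac14}.
\]
If $Q=0$, each of these norms is of smaller order.

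{\rm(ii)} If $\omega(\ell)\asymp\ell^{4\alpha}$ on $(0,1]$ with
$0<\alpha<\frac54$, then $\cE(t)\asymp t^{-2\alpha}$ for large $t$.
\end{theorem}

A very weak regularity bound turns these statements into sharp $L^q$-rates.

\begin{theorem}\label{thm:Lq}
Consider an admissible solution with finite-energy data and $(n_0,m_0)\in L^1$.
Suppose that $\|(\rho,m)(t)\|_{C^\theta}=O(t^{N_0})$ as $t\to\infty$, for some
$\theta\in(0,1)$ and $N_0\ge0$. Then, for $j=0$, $2\le q\le\infty$ and
$s=\frac32(1-\frac1q)+\frac j2$,
\begin{equation}\label{Lq}
t^{s}\|\nabla^j(n-n_*)\|_{L^q}
+t^{s-\frac12}\|\nabla^j(m-m_*,E-E_*)\|_{L^q}\to0 .
\end{equation}
Consequently $\|\nabla^jn\|_{L^q}=O(t^{-s})$, while $\|\nabla^jm\|_{L^q}$ and
$\|\nabla^jE\|_{L^q}$ are $O(t^{-s+1/2})$. If $Q\ne0$, each of the three norms
has a matching lower bound. If $\|(n,m)(t)\|_{H^l}=O(t^{N_0})$ for some $l\ge2$,
the same conclusions hold whenever $j+\frac32-\frac3q<l$.
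\end{theorem}

\begin{remark}
The energy does not control $\|m\|_{L^2}$, nor $\|n\|_{L^2}$ when $\gamma<2$.
This is why $\sqrt\rho\,u$ and $2(\sqrt\rho-1)$ appear above. For $\gamma\ge2$ one
has $(\rho-r)^2\le CH(\rho|r)$, and the proofs allow $n$ in place of
$2(\sqrt\rho-1)$. We do not claim uniqueness or regularity of large solutions,
nor decay for solutions that satisfy (W3) but not \eqref{adm}.
\end{remark}

\begin{remark}
The solutions of \cite{LMZ} are bounded in $H^4$, and their density stays near
$1$. A smooth pressure can therefore be changed away from $\rho=1$ so that
\eqref{pressure} holds. Theorem~\ref{thm:Lq} then contains the decay rates of
\cite[Theorems 1.1--1.3]{LMZ}, with $l=4$ throughout. It also gives the
optimality in $L^\infty$ suggested in \cite[Remark 2]{LMZ}. (The numbering is that
of the arXiv version.)
\end{remark}

\begin{remark}
Several tools are borrowed. We use Fourier splitting \cite{Sch,Wie}, the relative
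energy \cite{FJN}, and test functions built from a truncated density
\cite{Lions,FNP}. Such test functions enter a Lyapunov functional as in
\cite{FZZ,PS}. The hierarchy of energy inequalities is in the spirit of
\cite{GW,Wang}, and the restarting argument for Theorem~\ref{thm:decay}(iii) is
adapted from \cite{FJL}. Two steps appear to be new. Lemma~\ref{lem:force} shows
that the pressure and the Coulomb force together are coercive at every energy
level. Lemma~\ref{lem:hier} uses the low-frequency part of the weak solution
itself as the reference state in the relative energy. This replaces the
higher-order energy estimates, which weak solutions do not have.
\end{remark}

\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$,
$\|\cdot\|=\|\cdot\|_2$, $\int=\int_{\R^3}dx$ and
$\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi$. The projection onto gradient fields
is $\Pi$. The positive constants $C,c$ may depend on $\mu,\nu,p$, on the data, and
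on the order of differentiation, but not on time. The relation $a\asymp b$ means
$ca\le b\le Ca$, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.
Differential inequalities in $t$ are understood in distributions.

\medskip
Section~\ref{sec:spec} treats the linearized system at bounded frequencies.
Theorems~\ref{thm:decay}--\ref{thm:lower} are proved in Section~\ref{sec:L2}, and
Theorem~\ref{thm:Lq} in Section~\ref{sec:Lq}.

\section{Spectral analysis of the linear semigroup}\label{sec:spec}

We use the unknown $W=(E,m)$, where $E$ is a gradient and $n=-\dv E$. Since
$\nabla n=-\Delta E$, the linearized system is
\begin{equation}\label{lin}
\dt W=BW:=\big(\Pi m,\ -(1-\Delta)E+\cA m\big).
\end{equation}
Let $A(\xi)$ be the symbol of $B$. It acts on pairs
$\widehat W=(\widehat E,\widehat m)$ with $\widehat E$ parallel to $\xi$.

\begin{lemma}\label{lem:symbol}
For $0<|\xi|\le2$ there are Hermitian forms
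$S_\xi(\widehat W)\asymp|\widehat W|^2$ such that every solution of
$\dt\widehat W=A(\xi)\widehat W+(0,\phi)$ satisfies
\begin{equation}\label{Sxi}
\frac d{dt}S_\xi(\widehat W)+c|\xi|^2|\widehat W|^2\le C|\widehat W||\phi| .
\end{equation}
Moreover, for $t\ge0$,
\begin{equation}\label{semi}
ce^{-C|\xi|^2t}|\widehat W_0|\le|e^{tA(\xi)}\widehat W_0|
\le Ce^{-c|\xi|^2t}|\widehat W_0| .
\end{equation}
All constants are independent of $\xi$.
\end{lemma}

\begin{proof}
For $\phi=0$ we have
\begin{gather*}
\frac d{dt}\big((1+|\xi|^2)|\widehat E|^2+|\widehat m|^2\big)
=-2\mu|\xi|^2|\widehat m|^2-2(\mu+\nu)|\xi\cdot\widehat m|^2,\\
\frac d{dt}\re(\widehat E\cdot\overline{\widehat m})
\le|\widehat m|^2-|\widehat E|^2+C|\widehat E||\widehat m|
\le C|\widehat m|^2-\tfrac12|\widehat E|^2 .
\end{gather*}
Take $S_\xi=(1+|\xi|^2)|\widehat E|^2+|\widehat m|^2
+\kappa|\xi|^2\re(\widehat E\cdot\overline{\widehat m})$ with $\kappa>0$ small.
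This gives \eqref{Sxi} and the upper bound in \eqref{semi}. The lower bound
follows from the first identity.
\end{proof}

Put $\bar\mu=\mu+\frac\nu2$. The field solves
$\dt^2\widehat E+2\bar\mu|\xi|^2\dt\widehat E+(1+|\xi|^2)\widehat E=0$. For small
$|\xi|$ the characteristic roots are $-\bar\mu|\xi|^2\pm i\Omega$, as in
\cite{LMZ}, where
\begin{equation}\label{Omega}
\Omega=\sqrt{1+|\xi|^2-\bar\mu^2|\xi|^4}=1+\tfrac12|\xi|^2+O(|\xi|^4).
\end{equation}
Hence
\begin{equation}\label{explicit}
e^{tA}(\widehat E_0,0)=e^{-\bar\mu|\xi|^2t}
\Big(\big(\cos\Omega t+\tfrac{\bar\mu|\xi|^2}{\Omega}\sin\Omega t\big)\widehat E_0,\
-\tfrac{1+|\xi|^2}{\Omega}\sin(\Omega t)\,\widehat E_0\Big).
\end{equation}
We shall not need the semigroup at frequencies $|\xi|>2$.

\section{$L^2$-time decay rate}\label{sec:L2}

\subsection{$L^2$ decay rate for the linear semigroup}

Put $W_0=(E_0,m_0)$, $V_L(t)=e^{tB}KW_0$ and $W_*=(E_*,m_*)$.

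\begin{proposition}\label{prop:lin}
For $t\ge1$ we have $\|V_L(t)\|^2\ge c\,\omega(t^{-1/2})$. If
$(n_0,m_0)\in L^1$, then $\omega(\ell)\le C\ell$, and
\begin{gather}
\|\nabla^j(V_L-W_*)(t)\|=o(t^{-\frac14-\frac j2})\quad(j\ge0),\label{linprof}\\
\|W_*(t)\|^2=\frac{Q^2}{4\pi^{3/2}\sqrt{(2\mu+\nu)t}} .\label{profen}
\end{gather}
Each of $t^{3/4}\|n_*\|$, $t^{1/4}\|m_*\|$ and $t^{1/4}\|E_*\|$ lies between
$c|Q|$ and $C|Q|$.
\end{proposition}

\begin{proof}
The first claim follows by integrating the square of \eqref{semi} over
$|\xi|\le t^{-1/2}$. For integrable data,
$\widehat E_0=i\xi|\xi|^{-2}\widehat n_0$, the functions $\widehat n_0$ and
$\widehat m_0$ are bounded and continuous, and $\widehat n_0(0)=Q$. Thus
$\omega(\ell)\le C\ell$. By \eqref{profile},
\[
\widehat W_*=Qe^{-\bar\mu|\xi|^2t}
\Big(\frac{i\xi}{|\xi|^2}\cos\big(t+\tfrac12|\xi|^2t\big),\
-\frac{i\xi}{|\xi|^2}\sin\big(t+\tfrac12|\xi|^2t\big)\Big),
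\]
and Plancherel's theorem gives \eqref{profen}. The substitution
$\xi=\zeta/\sqrt t$ yields
\[
t^{\frac12+j}\|\nabla^j(V_L-W_*)\|^2=(2\pi)^{-3}\int_{\R^3}|\zeta|^{2j}\,
\big|t^{-1/2}(\widehat V_L-\widehat W_*)(\zeta/\sqrt t,t)\big|^2d\zeta .
\]
By \eqref{semi} the integrand is at most $C|\zeta|^{2j-2}e^{-c|\zeta|^2}$. It tends
to zero for each $\zeta\neq0$: the part of $\widehat V_L$ coming from $m_0$ is
bounded, and for the part coming from $E_0$ we use \eqref{Omega} and
\eqref{explicit}. Dominated convergence proves \eqref{linprof}.

Finally, let $\widehat\cG_0=e^{-z|\xi|^2}$ and
$\cG_1=\nabla(-\Delta)^{-1}\cG_0$. Both functions belong to every $H^N$, and
\begin{equation}\label{selfsim}
n_*=\frac{Q}{t^{3/2}}\re(e^{it}\cG_0)\Big(\frac x{\sqrt t}\Big),\qquad
E_*-im_*=\frac Qt\,e^{it}\cG_1\Big(\frac x{\sqrt t}\Big).
\end{equation}
The norms $\|\re(e^{i\vartheta}\cG_0)\|$ and $\|\re(e^{i\vartheta}\cG_1)\|$ are
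continuous and periodic in $\vartheta$. They never vanish, since
$\cos(\vartheta+\frac12|\xi|^2)$ is not identically zero in $\xi$. This proves the
last claim.
\end{proof}

\subsection{$L^2$ decay rate for the nonlinear system}

\subsubsection{Reformulation and relative energy}

Fix an admissible solution. A \emph{reference state} on $(t_0,\infty)$ is a triple
$(r,v,\tilde E)$ with $(r-1,v,\tilde E)\in H^1_{loc}((t_0,\infty);H^4)$, such that
$\tilde E$ is a gradient and
\[
-\dv\tilde E=r-1,\qquad \dt\tilde E=\Pi(rv),\qquad
\eps(t):=\|(r-1,v,\tilde E)(t)\|_{H^4}\le\eps_0 .
\]
Here $\eps_0\le1$ is fixed so small that $|r-1|\le\frac14$. Note that
$\dt r+\dv(rv)=0$ and that $H^4\subset W^{2,\infty}$. The \emph{residual} of the
reference state is
\begin{equation}\label{resid}
f=r(\dt v+v\cdot\nabla v)+\nabla p(r)+r\tilde E-\cA v .
\end{equation}
We set
\begin{gather*}
\sigma=\rho-r,\qquad w=u-v,\qquad \ee=E-\tilde E,\qquad P=p(\rho)-p(r),\\
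h=\int H(\rho|r),\qquad \cR=h+\frac12\int(\rho|w|^2+|\ee|^2),\qquad
Y=h+\|\nabla w\|^2 .
\end{gather*}
For the constant reference state $(1,0,0)$ we have $\eps=0$, $f=0$ and $\cR=\cE$.

Let $\cO=\{\rho<\frac12\}\cup\{\rho>2\}$, and split any function as
$\phi=\phi_\ess+\phi_\res$ with $\phi_\res=\phi\mathbf 1_{\cO}$. By
\eqref{pressure}, uniformly for $|r-1|\le\frac14$,
\begin{equation}\label{Hequiv}
\begin{gathered}
H(\rho|r)\asymp\sigma_\ess^2+(1+\rho^\gamma)_\res,\qquad |P|\ge c|\sigma|,\\
|p(\rho|r)|+(\sqrt\rho-\sqrt r)^2\le CH(\rho|r).
\end{gathered}
\end{equation}
Therefore $h\le C(\cE+\eps^2)\le C$, and
\begin{equation}\label{B1}
\|\sigma_\ess\|\le Ch^{1/2},\quad \|\sigma_\ess\|_3\le C,\quad
\|(1+\rho)_\res\|_q\le Ch^{1/q}\quad(1\le q\le\gamma).
\end{equation}
Since $\int\rho|\phi|^2\le2\|\phi\|^2+\|\rho_\res\|_{3/2}\|\phi\|_6^2$, we get
\begin{equation}\label{B2}
\|\sqrt\rho\,\phi\|\le C\|\phi\|_{H^1},\qquad \cR\le C(\cE+\eps^2)\le C .
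\end{equation}
We have $\|w_\ess\|\le2\cR^{1/2}$ and $\|w\|_6\le C\|\nabla w\|$. H\"older's
inequality and \eqref{B1} then give
\begin{equation}\label{B3}
\begin{gathered}
\|w\|\le C(\cR^{1/2}+\|\nabla w\|),\qquad
\|\sigma w\|_1\le C\cR^{1/2}(\cR^{1/2}+\|\nabla w\|),\\
\|\rho w\|_{L^1+L^2}\le C\cR^{1/2},\qquad
\|\sigma\|_{L^1+L^2}+\|\sigma\|_{H^{-1}}\le Ch^{1/2}.
\end{gathered}
\end{equation}
Here we used $\|\sigma_\res\|_{6/5}\le Ch^{5/6}\le Ch^{1/2}$ and
$L^{6/5}\subset H^{-1}$.

The field $\ee$ is an $L^2$ gradient with $-\dv\ee=\sigma\in L^2+L^{3/2}$. By
elliptic regularity it belongs to $W^{1,3/2}_{loc}$ and is bounded in $L^3$, and
\begin{equation}\label{maxwell}
\sigma\ee=-\dv\big(\ee\otimes\ee-\tfrac12|\ee|^2\Id\big).
\end{equation}
In particular this applies to $(n,E)$. Also, $m$ is bounded in
$L^2+L^{6/5}\subset H^{-1}$, and \eqref{mass} gives $\dt E=\Pi m$, because a field
in $H^{-1}$ with zero curl and zero divergence vanishes. Using $u=m-nu$, we can
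write the NSP system as
\begin{equation}\label{reform}
\dt W=BW-(0,\cN),\qquad \cN=\dv F+\cA(nu),
\end{equation}
where
\[
F=\rho u\otimes u+p(\rho|1)\Id-E\otimes E+\tfrac12|E|^2\Id .
\]
Let $\Gamma=\Gamma(\rho,u,E)=(F,nu)$. By \eqref{Hequiv} and \eqref{B3} for the
constant state,
\begin{equation}\label{Gamma}
|\widehat\cN|\le C(|\xi|+|\xi|^2)|\widehat\Gamma|,\qquad
\|\Gamma\|_1\le C\big(\cE+\cE^{1/2}\|\nabla u\|\big).
\end{equation}

The next lemma is the relative energy inequality of \cite{FJN} with the field
included.

\begin{lemma}\label{lem:rel}
For every reference state,
\[
\frac d{dt}(\cR+\delta)+\mu\|\nabla w\|^2
\le C\eps(\cR+\|\nabla w\|^2)+C\|f\|_{H^1}\cR^{1/2}.
\]
Moreover $\cR-\cE$ is continuous in time, so $\cR$ is lower semicontinuous.
\end{lemma}

\begin{proof}
The difference $\cR-\cE$ is affine in the weakly continuous quantities $(n,m,E)$,
with coefficients that are continuous in $H^4$. Hence it is continuous. By density
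and the bounds above, we may test \eqref{mom} with $v$, \eqref{mass} with
$\frac12|v|^2$ and $H'(r)$, and $\dt E=\Pi m$ with $\tilde E$. Using
$\dt H'(r)=-v\cdot\nabla H'(r)-p'(r)\dv v$, we obtain
\begin{align*}
\frac d{dt}\int\big(\tfrac12\rho|v|^2-m\cdot v\big)
&=-\int\rho w\cdot(\dt v+u\cdot\nabla v)-\int(p(\rho)-p(1))\dv v\\
&\quad+\int\rho E\cdot v+D(u,v),\\
\frac d{dt}\int\big(H(\rho|r)-H(\rho)\big)
&=\int\big(p(r)-p(1)+p'(r)\sigma\big)\dv v-\int\rho w\cdot\nabla H'(r),\\
\frac d{dt}\int\big(\tfrac12|\tilde E|^2-E\cdot\tilde E\big)
&=-\int r\,\ee\cdot v-\int m\cdot\tilde E .
\end{align*}
Add these identities to \eqref{adm} and insert \eqref{resid}. The result is
\begin{align*}
\frac d{dt}(\cR+\delta)+D(w)\le{}&-\int\rho w\cdot(w\cdot\nabla v)
-\int p(\rho|r)\dv v+\int\sigma\ee\cdot v\\
&-\int\frac\sigma r\,w\cdot\cA v-\int\frac\rho r\,w\cdot f .
\end{align*}
The first three terms on the right are at most $C\eps\cR$, by \eqref{Hequiv} and
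\eqref{maxwell}. The fourth is estimated by \eqref{B3} and the fifth by
\eqref{B2}.
\end{proof}

The following estimate takes the place of the Poincar\'e inequality.

\begin{lemma}\label{lem:split}
For every reference state and every $0<\ell\le1$,
\[
\cR\le C\int_{|\xi|\le\ell}\big(|\widehat\ee|^2+|\widehat{m-rv}|^2\big)d\xi
+C\ell^{-2}Y .
\]
\end{lemma}

\begin{proof}
By \eqref{B2} it suffices to bound $\|w\|^2$ and $\|\ee\|^2$. Since
$|\widehat\ee|=|\widehat\sigma|/|\xi|$, the frequencies $|\xi|>\ell$ contribute at
most $C\ell^{-2}(\|\nabla w\|^2+\|\sigma\|_{H^{-1}}^2)\le C\ell^{-2}Y$. For the low
frequencies of $w$, write
\[
w=(m-rv)-\big[(r-1+\sigma_\ess)w+\sigma_\res w+\sigma v\big].
\]
The function $r-1+\sigma_\ess$ is bounded in $L^3$, and $\sigma_\res$ is bounded in
$L^{6/5}$. So the bracket has norm at most $CY^{1/2}$ in $L^1+L^2$. The Fourier
transform maps this space boundedly into $L^2(\{|\xi|\le1\})$.
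\end{proof}

\subsubsection{A Lyapunov functional for large energy}

Lemma~\ref{lem:rel} gives no dissipation of the density. To recover it we test the
momentum equation with a screened field generated by a truncated density. The
electric force is quadratic and is not small. To control it we couple the
truncation height $k$ to the screening length $k^{1/2}$.

Fix a smooth, concave, nondecreasing function $T_1$ with $T_1(s)=s$ for $s\le1$ and
$T_1$ constant for $s\ge2$. For $k\ge4$ define
\begin{gather*}
T(s)=kT_1(s/k),\qquad \eta=k^{-1/2},\qquad J=(\eta^2-\Delta)^{-1},\\
\beta=T(\rho)-r,\qquad d=\rho-T(\rho),\qquad \psi=\nabla J\beta .
\end{gather*}
Then $\sigma=\beta+d$ and $0\le d\le\rho\mathbf 1_{\{\rho>k\}}$.

\begin{lemma}\label{lem:force}
There are $k\ge4$ and $c_0>0$, depending only on $\cE_0$ and $p$, such that for
every reference state
\[
\mathcal F:=\int\big(-P\dv\psi+\rho\,\ee\cdot\psi\big)\ge c_0h-C\eps\cR .
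\]
\end{lemma}

\begin{proof}
In this proof $C$ and $c$ are independent of $k$, while $C_k$ may depend on it.

\step{Step 1: Preliminary bounds.}
The kernel of $J$ is $e^{-\eta|x|}/(4\pi|x|)$, and its gradient is bounded by
$1/(4\pi|x|^2)$. The inequalities of Young and Hardy--Littlewood--Sobolev give,
for $1\le q\le\infty$,
\begin{equation}\label{Jb}
\begin{gathered}
\eta^2\|J\phi\|_q\le\|\phi\|_q,\qquad \|\nabla J\phi\|_q\le C\eta^{-1}\|\phi\|_q,
\qquad\|J\phi\|_\infty\le C\eta^{-1/2}\|\phi\|,\\
\|\nabla J\phi\|_3\le C\|\phi\|_{3/2},\qquad
\|\nabla J\phi\|_\infty\le C(\|\phi\|+\|\phi\|_4).
\end{gathered}
\end{equation}
Let $G=\int P\beta$. The functions $P,\sigma,\beta$ have the same sign, and
$|\beta|\le|\sigma|$. On $\{\rho\le k\}$ we have $P\beta=P\sigma\ge cH(\rho|r)$. On
$\{\rho>k\}$ we have $\beta\ge k/2$ and $P\ge c\rho^\gamma$. Hence
\[
h+\|\beta\|^2+k\int_{\{\rho>k\}}\rho^{3/2}\le CG,
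\]
and consequently
\begin{equation}\label{db}
\|d\|_1\le Ck^{-3/2}G,\qquad \|d\|_{3/2}\le Ck^{-2/3}G^{2/3},\qquad
\|\psi\|\le Ck^{1/2}G^{1/2}.
\end{equation}
Since $|\beta|\le2\min\{k,1+\rho\}$, \eqref{B1} gives
$\|\beta\|_q^q\le Ck^{q-3/2}h$ for $q=2,4$. As $h\le C$, it follows that
\begin{equation}\label{bb}
\|\beta\|\le Ck^{1/4}h^{1/2}\le Ck^{1/4},\qquad
\|J\beta\|_\infty\le Ck^{1/2},\qquad \|\psi\|_\infty\le Ck^{5/8}.
\end{equation}

\step{Step 2: Decomposition of the force.}
We have $-\dv\psi=\beta-\eta^2J\beta$. Since $-\Delta\ee=\nabla\sigma$, we also
have
\begin{equation}\label{edec}
\ee=\eta^2J\ee+\nabla J\sigma=\eta^2J\ee+\psi+\nabla Jd .
\end{equation}
Therefore $\mathcal F=G+\int\rho|\psi|^2+I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\eta^2\int(\psi\cdot J\ee-\beta J\beta),&
I_2&=-\eta^2\int(P-\beta)J\beta,\\
I_3&=\eta^2\int(\rho-1)\psi\cdot J\ee,&
I_4&=\int\rho\,\psi\cdot\nabla Jd .
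\end{align*}

\step{Step 3: The four error terms.}
Integration by parts gives
$\int\psi\cdot J\ee=\int J\beta\,J\sigma=\|J\beta\|^2+\int J\beta\,Jd$. Also
$\int\beta J\beta\le\|J\beta\|^2+\frac14\|\beta\|^2$. Thus
\[
I_1\ge-\tfrac14\eta^2\|\beta\|^2-\|J\beta\|_\infty\|d\|_1\ge-Ck^{-1}G .
\]
Outside $\cO$ we have $P-\beta=(p'(r)-1)\sigma+p(\rho|r)$, and on $\cO$ we have
$|P-\beta|\le C(1+\rho^\gamma)$. Since $p'(1)=1$, this gives
$|P-\beta|\le C\eps|\sigma_\ess|+CH(\rho|r)$, so that
\[
|I_2|\le C\eps h^{1/2}\|\beta\|+C\eta^2h\|J\beta\|_\infty
\le C_k\eps\cR+Ck^{-1/2}G .
\]
For $I_3$ we write $\rho-1=(r-1)+\sigma_\ess+\sigma_\res$ and use
$\eta^2\|J\ee\|_\infty\le C\eta^{3/2}\|\ee\|\le Ck^{-3/4}$. This yields
\[
|I_3|\le C\eps\|\psi\|\|\ee\|+Ck^{-3/4}\big(h^{1/2}\|\psi\|+h\|\psi\|_\infty\big)
\le C_k\eps\cR+C(k^{-1/4}+k^{-1/8})G .
\]
Finally, $\|\rho_\res\|_{3/2}\le Ch^{2/3}\le Ch^{1/3}\le CG^{1/3}$, and so
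\begin{align*}
|I_4|&\le\|\psi\|_\infty\big(2\|\nabla Jd\|_1+\|\rho_\res\|_{3/2}\|\nabla Jd\|_3\big)\\
&\le Ck^{5/8}(k^{-1}+k^{-2/3})G\le Ck^{-1/24}G .
\end{align*}
Altogether $\mathcal F\ge(1-Ck^{-1/24})G-C_k\eps\cR$. We choose $k$ with
$Ck^{-1/24}\le\frac12$ and recall that $G\ge ch$.
\end{proof}

From now on $k$ is fixed as in Lemma~\ref{lem:force}.

\begin{proposition}\label{prop:lyap}
For every reference state there is a function $\cL(t)$ such that
$\frac12\cR\le\cL\le2\cR+e^{-t}$ and
\begin{equation}\label{lyap}
\frac{d\cL}{dt}+cY\le C\eps(\cR+\|\nabla w\|^2)+C\|f\|_{H^1}\cR^{1/2}.
\end{equation}
The constants depend only on $\cE_0,\mu,\nu,p$.
\end{proposition}

\begin{proof}
We differentiate $\cI=\int\rho w\cdot\psi$ in time.

\step{Step 1: Bounds on the test function.}
We have $\|\beta\|\le Ch^{1/2}$ and $\|\beta\|_\infty\le C$. The operator
$\nabla^2J$ is bounded on $L^q$ for $1<q<\infty$. Hence
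\begin{equation}\label{psib}
\|\psi\|_{H^1}\le Ch^{1/2},\qquad
\|\psi\|_\infty+\|\dv\psi\|_\infty+\|\nabla\psi\|_q\le C_q\quad(2\le q<\infty).
\end{equation}
In particular $|\cI|\le C\cR$, by \eqref{B2}. The function
$\varphi=\rho T'(\rho)-T(\rho)$ is bounded and vanishes outside $\cO$. By (W2),
$\dt\beta=-\dv b_1-b_0$, where
\[
b_1=(\beta+r-1)w+\beta v,\qquad b_0=(1+\varphi)\dv w+\varphi\dv v .
\]
The function $\beta+r-1$ is bounded in $L^3\cap L^\infty$. Thus
$\|b_0\|+\|b_1\|\le C(\|\nabla w\|+\eps h^{1/2})$ and
$\|b_1\|_6\le C(\|\nabla w\|+\eps)$. It follows that
\begin{equation}\label{psit}
\|J\dt\beta\|+\|\dt\psi\|\le C(\|\nabla w\|+\eps h^{1/2}),\qquad
\|\dt\psi\|_6\le C(\|\nabla w\|+\eps).
\end{equation}

\step{Step 2: The identity for $\cI$.}
From \eqref{mass}, \eqref{mom} and \eqref{resid},
\begin{equation}\label{weq}
\dt(\rho w)+\sum_i\partial_i(\rho u_iw)+\nabla P+\rho\ee-\cA w=\Xi,
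\end{equation}
where
\[
\Xi=\frac\sigma r\big(\nabla p(r)-\cA v\big)-\rho w\cdot\nabla v-\frac\rho rf .
\]
Let $\gamma_0=\min\{\gamma,2\}$ and $\frac1{q_0}=\frac23-\frac1{\gamma_0}$. Since
$\gamma>\frac32$, we have $6\le q_0<\infty$. Locally in time,
\begin{gather*}
\rho w\in L^2_t(L^2+L^{6/5}),\qquad \rho|u||w|\in L^1_t(L^2+L^{q_0'}),\\
P,\ \rho\ee,\ \Xi\in L^1_t(L^1+L^2).
\end{gather*}
Test \eqref{weq} with space-time mollifications of $\zeta(t)\chi(x/R)\psi$, where
$\zeta\in C_c^\infty(t_0,\infty)$. Remove the mollification and then let
$R\to\infty$. Every term converges, by \eqref{psib} and \eqref{psit}. For the $L^1$
parts of $P$, $\rho\ee$ and $\Xi$ we use dominated convergence, since the test
functions and their divergences stay bounded and converge almost everywhere. We
obtain
\begin{equation}\label{Ieq}
\frac{d\cI}{dt}+\mathcal F=\int\rho w\cdot\dt\psi+\int\rho w\cdot(u\cdot\nabla\psi)
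-D(w,\psi)+\int\Xi\cdot\psi .
\end{equation}

\step{Step 3: Closure of the estimate.}
Write $\rho=1+(r-1+\sigma_\ess)+\sigma_\res$, and integrate by parts in the term
coming from the constant $1$. By \eqref{psit},
\begin{align*}
\Big|\int\rho w\cdot\dt\psi\Big|
&\le\|\dv w\|\|J\dt\beta\|+C\|w\|_6\|\dt\psi\|+Ch^{2/3}\|w\|_6\|\dt\psi\|_6\\
&\le C\|\nabla w\|^2+C\eps\cR .
\end{align*}
In the convective term we put $u=w+v$. We have
$\|w_\ess\|_4^2\le\|w_\ess\|^{1/2}\|w\|_6^{3/2}\le C\|\nabla w\|^{3/2}$ and
$\|\nabla\psi\|\le Ch^{1/2}\le Ch^{1/4}$. Hence
\begin{align*}
\int\rho|w|^2|\nabla\psi|
&\le2\|w_\ess\|_4^2\|\nabla\psi\|+\|\rho_\res\|_{\gamma_0}\|w\|_6^2\|\nabla\psi\|_{q_0}
\le\frac{c_0}4h+C\|\nabla w\|^2,\\
\int\rho|w||v||\nabla\psi|
&\le C\eps\big(\|w_\ess\|\|\nabla\psi\|+h^{2/3}\|w\|_6\|\nabla\psi\|_6\big)
\le C\eps(\cR+\|\nabla w\|^2).
\end{align*}
Next, $|D(w,\psi)|\le\frac{c_0}4h+C\|\nabla w\|^2$. From \eqref{B1} and
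\eqref{psib} we get $\|\sigma\psi\|_1\le Ch$, and with \eqref{B2} this gives
\[
\Big|\int\Xi\cdot\psi\Big|\le C\eps\cR+C\|f\|_{H^1}\cR^{1/2}.
\]
Inserting these bounds and Lemma~\ref{lem:force} into \eqref{Ieq}, we find
\[
\frac{d\cI}{dt}+\frac{c_0}2h\le C\|\nabla w\|^2+C\eps\cR+C\|f\|_{H^1}\cR^{1/2}.
\]
By Lemma~\ref{lem:rel}, the function $\cL=\cR+\delta+\kappa\cI$ has the required
properties when $\kappa>0$ is small.
\end{proof}

\subsubsection{Global existence and $L^2$-decay rate}

We apply Proposition~\ref{prop:lyap} twice. The first reference state is the
constant one.

\begin{lemma}\label{lem:energy}
We have $\cE(t)\to0$, uniformly over the admissible solutions with the given data.
If $\omega(\ell)\le A_0\ell^{4\alpha}$ with $0<\alpha\le\frac54$, then
$\cE(t)\le C(1+t)^{-2\alpha}$.
\end{lemma}

\begin{proof}
Let $M(t)=1+\int_0^t\cE\,ds$. By \eqref{Gamma} and (W3),
\begin{equation}\label{intGamma}
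\int_0^t\|\Gamma\|_1\,ds\le CM(t).
\end{equation}
Duhamel's formula for \eqref{reform} and the bound \eqref{semi} give
$|\widehat W(\xi,t)|\le C|\widehat W_0(\xi)|+C|\xi|M(t)$ for a.e.\ $|\xi|\le1$. For
the constant reference state the right side of \eqref{lyap} vanishes. So
Lemma~\ref{lem:split} yields a constant $c_1\in(0,1]$ such that
\[
\frac{d\cL}{dt}+c_1\ell^2\cL\le C\ell^2\big(\omega(\ell)+\ell^5M(t)^2+e^{-t}\big)
\]
for any continuous choice of $\ell=\ell(t)\in(0,1]$. Take $t_*=3/c_1$ and
$\ell(t)^2=t_*/(t+t_*)$. Multiply by $(t+t_*)^3$ and integrate. Since $\cL$ is
bounded and $M$ is nondecreasing,
\begin{equation}\label{FS}
\cE(t)\le\frac C{(1+t)^3}\Big(1+\int_0^t(1+s)^2\omega(\ell(s))\,ds\Big)
+\frac{CM(t)^2}{(1+t)^{5/2}} .
\end{equation}
This holds for a.e.\ $t$, and then for all $t$ by lower semicontinuity. We have
$M(t)\le C(1+t)$, and $\omega(\ell)\to0$ as $\ell\to0$. This proves the first
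claim.

Under the hypothesis on $\omega$, the first term in \eqref{FS} is at most
$C(1+t)^{-2\alpha}$. Hence $\cE\le C(1+t)^{-\min\{2\alpha,1/2\}}$. If
$\alpha>\frac14$, then $M\le C(1+t)^{1/2}$, and \eqref{FS} improves the exponent to
$\min\{2\alpha,\frac32\}$. If $\alpha>\frac34$, then $M$ is bounded, and
\eqref{FS} gives the exponent $\min\{2\alpha,\frac52\}=2\alpha$.
\end{proof}

The second reference state is the low-frequency part of the solution:
\begin{equation}\label{filtered}
V=(\tilde E,\tilde m)=KW,\qquad r=1-\dv\tilde E=1+Kn,\qquad v=\tilde m/r .
\end{equation}
Put $a_j=\|\nabla^jV\|$. Since $\widehat V$ is supported in $|\xi|\le2$, the
inequalities of Bernstein, Sobolev and H\"older give
\begin{equation}\label{bern}
a_{j+1}\le2a_j,\qquad \|V\|_\infty\le C\|V\|_6\le Ca_1,\qquad a_1a_j\le a_0a_{j+1}.
\end{equation}
By \eqref{B3} for the constant state, $a_0\le C\cE^{1/2}$. By \eqref{reform} and
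\eqref{Gamma},
\begin{equation}\label{Veq}
\dt V=BV-(0,K\cN),
\end{equation}
and $V\in H^1_{loc}([0,\infty);H^N)$ for all $N$. Lemma~\ref{lem:energy} now shows
that \eqref{filtered} is a reference state after some time determined by the data.
For the rest of the paper $\sigma,w,\ee,\cR,Y,\cL$ refer to this state. The
Fourier transforms of $\ee$ and $m-rv$ vanish for $|\xi|\le1$. Hence \eqref{B2} and
Lemma~\ref{lem:split} with $\ell=1$ give
\begin{equation}\label{gap}
\eps+\cR^{1/2}\le C\cE^{1/2},\qquad \cR\le CY .
\end{equation}

\begin{lemma}\label{lem:hier}
For every $j\ge0$ there is a time $\tau_j$, determined by the data, such that for
a.e.\ $t>2^j\tau_j$
\begin{equation}\label{hier}
a_j(t)^2+\cR(t)+\int_t^\infty Y\,ds
\le C_jt^{-j}\big(\cE(2^{-j}t)+e^{-2^{-j}t}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Gamma=\Gamma(r,v,\tilde E)$, and let $\tilde\cN$ be obtained from
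$\tilde\Gamma$ as $\cN$ is from $\Gamma$.

\step{Step 1: The nonlinear terms.}
We have
\begin{gather*}
\rho u\otimes u-rv\otimes v
=\rho w\otimes w+\rho w\otimes v+\rho v\otimes w+\sigma v\otimes v,\\
p(\rho|1)-p(r|1)=p(\rho|r)+(p'(r)-1)\sigma,\\
nu-(r-1)v=\sigma w+(r-1)w+\sigma v .
\end{gather*}
Expanding the electric terms in the same way, we get
\[
|\Gamma-\tilde\Gamma|\le C\big(\rho|w|^2+H(\rho|r)+|\ee|^2+|\sigma w|\big)
+C\eps\big(\rho|w|+|w|+|\sigma|+|\ee|\big).
\]
By \eqref{B3} and \eqref{gap},
\begin{equation}\label{diff}
\|\Gamma-\tilde\Gamma\|_{L^1+L^2}\le C\cE^{1/2}Y^{1/2}.
\end{equation}

The quantity $\tilde\Gamma$ is a smooth function of $Z=(r-1,\tilde m,\tilde E)$ that
vanishes to second order at $Z=0$. Thus $|\nabla^j\tilde\Gamma|$ is bounded by a
constant times a sum of $|Z||\nabla^jZ|$ and products
$|\nabla^{j_1}Z|\cdots|\nabla^{j_i}Z|$ with $i\ge2$ and $j_1+\dots+j_i=j$. By the
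Gagliardo--Nirenberg inequality, such a product has $L^2$ norm at most
$C\|Z\|_\infty^{i-1}\|\nabla^jZ\|$. Bernstein's inequality gives
$\|Z\|_\infty\le C\|V\|_\infty\le C$ and $\|\nabla^jZ\|\le Ca_j$. With
\eqref{bern} we obtain
\begin{equation}\label{moser}
\|\nabla^j\tilde\Gamma\|\le C\|V\|_\infty a_j\le C\cE^{1/2}a_{j+1}\qquad(j\ge0).
\end{equation}
The operator $K$ maps $L^1+L^2$ into every $H^N$. Hence
\begin{equation}\label{KGamma}
\|\nabla^jK\Gamma\|\le C\|V\|_\infty a_j+C\cE^{1/2}Y^{1/2}
\le C\cE^{1/2}(a_{j+1}+Y^{1/2}).
\end{equation}

\step{Step 2: The residual.}
The computation leading to \eqref{reform}, applied to $(r,v,\tilde E)$, gives
$f=\dt\tilde m+(1-\Delta)\tilde E-\cA\tilde m+\tilde\cN$. By \eqref{Veq},
\[
f=(1-K)\tilde\cN-K(\cN-\tilde\cN).
\]
The first term has only frequencies $|\xi|\ge1$. Its $H^1$ norm is therefore at
most $C\|\nabla^{j+3}\tilde\Gamma\|$, \emph{for every} $j\ge0$. From
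\eqref{diff}, \eqref{moser} and $a_{j+4}\le8a_{j+1}$ we conclude that
\begin{equation}\label{fb}
\|f\|_{H^1}\le C_j\cE^{1/2}(a_{j+1}+Y^{1/2})\qquad(j\ge0).
\end{equation}

\step{Step 3: A chain of differential inequalities.}
Define
\[
X_j(t)=\int_{\R^3}|\xi|^{2j}S_\xi(\widehat V)\,d\xi+\cL+e^{-t},
\qquad\text{so that}\qquad X_j\asymp a_j^2+\cR+e^{-t}.
\]
We apply \eqref{Sxi} to \eqref{Veq}. By \eqref{Gamma}, the forcing contributes at
most $Ca_{j+1}\|\nabla^jK\Gamma\|$ to the derivative of the integral. Adding
\eqref{lyap} and using \eqref{gap}, \eqref{KGamma} and \eqref{fb}, we get
\[
\frac{dX_j}{dt}+c\big(a_{j+1}^2+Y+e^{-t}\big)\le C_j\cE^{1/2}(a_{j+1}^2+Y).
\]
By Lemma~\ref{lem:energy}, the right side can be absorbed for $t>\tau_j$, where we
take $1\le\tau_0\le\tau_1\le\cdots$. Since $\cR\le CY$, we arrive at
\begin{equation}\label{chain}
\frac{dX_j}{dt}+c_j(X_{j+1}+Y)\le0\qquad(t>\tau_j).
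\end{equation}
In particular, $X_j$ agrees a.e.\ on $(\tau_j,\infty)$ with a nonincreasing
function, and $c_j\int_t^\infty Y\,ds\le X_j(t)$. Integrating \eqref{chain} over
$(t/2,t)$ gives $\frac12c_jtX_{j+1}(t)\le X_j(t/2)$ for a.e.\ $t>2\tau_{j+1}$. By
induction, $X_j(t)\le C_jt^{-j}X_0(2^{-j}t)$ for a.e.\ $t>2^j\tau_j$. Finally,
$X_0\le C(\cE+e^{-t})$.
\end{proof}

For the existence statement, and only there, we use the following result of the
Lions--Feireisl theory. It is recorded in \cite[Theorem 3.1]{DM}, where references
for its proof are given. We state it in our units and with our normalization of
the energy.

\begin{theoremA}
Let $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>\frac32$. For all finite-energy data,
the problem \eqref{mass}--\eqref{data} has a global distributional solution with
$\rho\ge0$ and $u\in L^2_{loc}([0,\infty);H^1)$ that satisfies {\rm(W2)} and
{\rm(W3)}.
\end{theoremA}

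Such a solution has the time continuity required in (W1). Continuity in
$\mathcal D'$ follows from the equations. By (W2) and the regularization lemma of
\cite{DL}, the truncations $kT_1(\rho/k)$ are continuous in time with values in
$L^1_{loc}$. They converge to $\rho$ in $L^\infty_tL^1_{loc}$ as $k\to\infty$.

\begin{proof}[Proof of Theorems \ref{thm:decay} and \ref{thm:rough}]
Since $\cE\le\cE_0$ and $j$ is arbitrary, \eqref{hier} gives \eqref{rough} for
a.e.\ large $t$. Lower semicontinuity of $\cR$ extends this to all large $t$. On
bounded subintervals of $[2\tau_0,\infty)$ we use the case $j=0$ and enlarge $C_N$.
The bound on the set $\{|\rho-1|\ge\frac12\}$ follows from \eqref{Hequiv}. This
proves Theorem~\ref{thm:rough} with $\tau=2\tau_0$.

The functions $a_j$ are continuous. So Lemmas~\ref{lem:energy} and \ref{lem:hier}
give $a_j=o(t^{-j/2})$. Under the hypothesis of Theorem~\ref{thm:decay}(ii) they
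give
\begin{equation}\label{aj}
a_j(t)\le C_j(1+t)^{-\alpha-\frac j2}.
\end{equation}
By \eqref{Hequiv}, for $t\ge\tau$,
\[
\|\sqrt\rho-1\|^2\le C\int H(\rho)\le C(h+\|r-1\|^2)\le C(\cR+a_1^2).
\]
For $t\le\tau$ we use $\int H(\rho)\le\cE_0$. Together with
Lemma~\ref{lem:energy}, this proves parts (i) and (ii) of
Theorem~\ref{thm:decay}. In (ii) the times $\tau_j$, and hence all constants,
depend only on $\cE_0,A_0,\alpha,\mu,\nu,p$. Integrable data have $\alpha=\frac14$
by Proposition~\ref{prop:lin}.

To prove (iii), we restart the solution whenever its energy defect reaches
$e^{-t}$. Let $t_0=0$. Given a finite-energy state at time $t_i$, take a solution
on $[t_i,\infty)$ from Theorem~A, and put
\[
\delta_i(t)=\cE(t_i)-\cE(t)-\int_{t_i}^tD(u)\,ds\ge0 .
\]
This function is upper semicontinuous, and $\delta_i(t_i)=0$. So the set
$\{t\ge t_i:\delta_i(t)\ge e^{-t}\}$ is closed and does not contain $t_i$. If it is
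empty, we put $t_{i+1}=\infty$ and stop. Otherwise let $t_{i+1}>t_i$ be its
minimum, and restart from $(\rho,m)(t_{i+1})$. This state has finite energy, and
$\cE(t_{i+1})\le\cE(t_i)-e^{-t_{i+1}}$. Hence $\sum_{i\ge1}e^{-t_i}\le\cE_0$.
Either the process stops or $t_i\to\infty$.

We join the pieces. The functions $\rho$, $b(\rho)$ and $m$ are continuous in
$\mathcal D'$ at the junctions, so (W1) and (W2) hold on $[0,\infty)$. Set
$\delta=\delta_i$ on $[t_i,t_{i+1})$. Then $0\le\delta\le e^{-t}$. The function
$\cE+\delta+\int_0^tD(u)\,ds$ starts at $\cE_0$, is constant on each
$[t_i,t_{i+1})$, and jumps downward at the junctions. This gives (W3) and
\eqref{adm}.
\end{proof}

The lower bounds follow from a comparison with the linear flow.

\begin{lemma}\label{lem:compare}
Under the hypothesis of Theorem~\ref{thm:decay}{\rm(ii)}, for every $j\ge0$ and
all large $t$,
\[
\|\nabla^j(V-V_L)(t)\|\le C_jt^{-\frac j2}\Theta(t),\qquad
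\Theta(t):=t^{-\frac54}\int_0^t(1+s)^{-2\alpha}ds .
\]
\end{lemma}

\begin{proof}
By \eqref{Veq}, \eqref{semi} and \eqref{Gamma},
\begin{align*}
\|\nabla^j(V-V_L)(t)\|\le{}&C\int_0^{t/2}(1+t-s)^{-\frac54-\frac j2}\|\Gamma\|_1\,ds\\
&+C\int_{t/2}^t(1+t-s)^{-\frac12}\|\nabla^jK\Gamma\|\,ds .
\end{align*}
The first integral is at most $Ct^{-j/2}\Theta(t)$, by \eqref{intGamma} and
Lemma~\ref{lem:energy}. From \eqref{aj} we get
\begin{equation}\label{Vinf}
\|V(t)\|_\infty\le Ca_1^{1/2}a_2^{1/2}\le C(1+t)^{-\alpha-\frac34}.
\end{equation}
By the first inequality in \eqref{KGamma} and Theorem~\ref{thm:rough}, the second
integral is at most $Ct^{-2\alpha-\frac14-\frac j2}+O(t^{-\infty})$. It remains to
note that $t^{-2\alpha-1/4}\le C\Theta(t)$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $0<\alpha<\frac54$ we have $\Theta(t)=o(t^{-\alpha})$. Under the hypothesis of
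(ii), Proposition~\ref{prop:lin} and Lemma~\ref{lem:compare} give
\[
C\cE^{1/2}\ge a_0\ge\|V_L\|-C\Theta\ge ct^{-\alpha}
\]
for large $t$. The upper bound is Lemma~\ref{lem:energy}.

For (i) we have $\alpha=\frac14$ and $\Theta(t)\le Ct^{-3/4}$. By \eqref{linprof},
\begin{equation}\label{Vprof}
\|\nabla^j(V-W_*)(t)\|=o(t^{-\frac14-\frac j2})\qquad(j\ge0).
\end{equation}
In particular, $r-1-n_*=-\dv(\tilde E-E_*)$ is $o(t^{-3/4})$ in $L^2$. Next,
\begin{align*}
2(\sqrt\rho-1)-(r-1)&=2(\sqrt\rho-\sqrt r)-(\sqrt r-1)^2,\\
\sqrt\rho\,u-\tilde m&=\sqrt\rho\,w+(\sqrt\rho-\sqrt r)v+(r^{-1/2}-1)\tilde m .
\end{align*}
These two functions and $E-\tilde E$ have $L^2$ norm at most
$C(\cR^{1/2}+\|V\|_\infty a_1)$. This is $O(t^{-7/4})$ by
Theorem~\ref{thm:rough}, \eqref{aj} and \eqref{Vinf}. Thus \eqref{asym} holds. The
limit \eqref{law} follows from \eqref{asym}, \eqref{profen} and \eqref{up2}. The
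remaining claims follow from \eqref{asym} and the last assertion of
Proposition~\ref{prop:lin}.
\end{proof}

\section{$L^q$-time decay rate}\label{sec:Lq}

\subsection{$L^q$ decay rate for the low-frequency part}

The next lemma needs no regularity of the solution.

\begin{lemma}\label{lem:Lq}
Consider an admissible solution with finite-energy data and $(n_0,m_0)\in L^1$.
Let $j\ge0$, $2\le q\le\infty$ and $s=\frac32(1-\frac1q)+\frac j2$. Then
\[
t^s\|\nabla^j(r-1-n_*)\|_q+t^{s-\frac12}\|\nabla^j(V-W_*)\|_q\to0 .
\]
Each of $t^s\|\nabla^jn_*\|_q$, $t^{s-1/2}\|\nabla^jm_*\|_q$ and
$t^{s-1/2}\|\nabla^jE_*\|_q$ lies between $c|Q|$ and $C|Q|$.
\end{lemma}

\begin{proof}
The limit follows from \eqref{Vprof} and the inequality
$\|\phi\|_q\le C\|\phi\|^{1-\iota}\|\nabla^2\phi\|^{\iota}$, where
$\iota=\frac32(\frac12-\frac1q)$. For the two-sided bounds we use \eqref{selfsim}.
The $L^q$ norms of $\nabla^j\re(e^{i\vartheta}\cG_0)$ and
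$\nabla^j\re(e^{i\vartheta}\cG_1)$ are finite, positive, continuous and periodic in
$\vartheta$, as in the proof of Proposition~\ref{prop:lin}.
\end{proof}

\subsection{$L^q$ decay rate for the nonlinear system}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
Let $y=(1-K)(n,m)=(\sigma,\rho w+\sigma v)$. By Lemma~\ref{lem:Lq}, it suffices to
show that $\nabla^jy$ and $\nabla^j\ee$ are $O(t^{-\infty})$ in $L^q$.

By \eqref{B3} and Theorem~\ref{thm:rough},
$\|y\|_{L^1+L^2}\le C\cR^{1/2}=O(t^{-\infty})$. By assumption,
$\|y\|_{C^\theta}\le Ct^{N_0}$. Comparing $y(x)$ with its mean over the ball of
radius $\ell\le1$ about $x$, we find
\[
\|y\|_\infty\le C\ell^\theta t^{N_0}+C\ell^{-3}\|y\|_{L^1+L^2}.
\]
Taking $\ell=t^{-N}$ with $N$ arbitrary shows that $\|y\|_\infty=O(t^{-\infty})$. In
particular $\cO$ is empty for large $t$, and so
$\|y\|+\|\ee\|\le C\cR^{1/2}=O(t^{-\infty})$. By \eqref{edec} and \eqref{Jb},
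$\|\ee\|_\infty\le C(\|\ee\|+\|\sigma\|_\infty)=O(t^{-\infty})$. Interpolation
between $L^2$ and $L^\infty$ settles the case $j=0$.

Now let $\|(n,m)\|_{H^l}=O(t^{N_0})$ with $l\ge2$. Since $H^2\subset C^{1/2}$, the
preceding argument applies. Interpolation between $L^2$ and $H^l$ gives
$\|y\|_{H^{l'}}=O(t^{-\infty})$ for every $l'<l$. Moreover
$\|\ee\|_{H^{l'}}\le\|\sigma\|_{H^{l'}}$, because $\widehat\ee$ vanishes for
$|\xi|\le1$. Choose $l'$ with $j+\frac32-\frac3q<l'<l$. The embedding
$H^{l'}\subset W^{j,q}$ completes the proof.
\end{proof}

\end{document}
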